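\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{Bandit Learning in Unconstrained Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repeated maximization of non-monotone submodular functions of $n$ items when the learner sees only the reward of the set that it plays.
The standard benchmark is one half of the reward of the best fixed set.
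Known efficient algorithms have regret of order $nT^{2/3}$ against this benchmark, even for stochastic rewards, and it has been open whether the exponent $2/3$ can be lowered.
We give an algorithm with regret $O(n\sqrt{T}\log T)$ for adversarial rewards and noisy observations.
We also prove that, with noisy observations, this rate is optimal in both $n$ and $T$ up to the logarithm.
The algorithm treats the items as players who run mirror descent on simultaneous one-point gradient estimates.
Its analysis rests on a first-order inequality with the sharp constant $1/2$ that uses gradients only at the points being played.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

A learner who observes nothing but its own reward must use each action both to earn and to gather information.
When good actions are also informative, as in linear problems, the two goals are compatible and regret grows like $\sqrt{T}$ over $T$ rounds.
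When information can only be obtained from poor actions, the learner has to set rounds aside for exploration, and regret typically grows like $T^{2/3}$.
Deciding which of these two regimes a problem belongs to is a basic question about it.

We answer this question for \emph{unconstrained submodular maximization}.
In every round, the learner selects any subset of $n$ items and is rewarded according to an unknown function with diminishing returns.
Even for a fixed function, no method that makes polynomially many queries can guarantee a constant fraction of the optimum larger than $1/2$, so regret is measured against half of the best fixed set.
The classical way of reaching the factor $1/2$ evaluates the function on nearly empty and nearly full sets, and such sets may be worthless.
This raises two questions:
\emph{a})~whether a learner has to pay for such evaluations at the rate $T^{2/3}$;
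and
\emph{b})~if it does not, how its regret depends on the number of items.

\subsection*{Related work}

The barrier at $1/2$ is due to \citet{FMV11}, and it is matched by the double greedy algorithm of \citet{BFNS15}.
With full information, \citet{RW18} obtained $1/2$-regret $O(n\sqrt{T})$, which \citet{HLS20} improved to $O(\sqrt{nT})$.

With bandit feedback, treating every set as an arm gives regret of order $\sqrt{2^{n}T}$.
The best bounds with polynomial dependence on $n$ that we know of are $\tilde O(nT^{2/3})$.
This rate was obtained by \citet{NGW23} for adversarial rewards, and by \citet{FAQA23} and \citet{ZGRA24} for stochastic rewards; the latter also give instance-dependent logarithmic bounds.
\citet{FAQA23} pose the problem of improving the rate or proving a matching lower bound, and \citet{WZC23} ask the same about submodular bandits in general.
Lower bounds of order $T^{2/3}$ are known within the greedy-based framework of \citet{NGW23} and, for monotone functions, against a greedy benchmark \citep{TJJ24}.
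Neither applies to arbitrary algorithms for our problem.

On the technical side, first-order inequalities that reduce submodular maximization to linear optimization go back to the non-oblivious local search of \citet{FW14}.
They have been developed for online problems by \citet{WZC23} and \citet{PA24}, and recently for non-monotone objectives by \citet{AL26} and \citet{AD26}.
The inequalities that attain the best ratios in these works evaluate gradients away from the point being played.

Our starting point is the work of \citet{BLM18} on concave games.
Building on \citet{Spa97} and \citet{FKM05}, they observed that all players can perturb their actions at the same time, and that one payoff then gives each of them an unbiased estimate of a smoothed individual gradient.
They feed these estimates to mirror descent and control the noise through a Bregman energy.

\subsection*{Our contributions}

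We apply this scheme with one player per item, and we obtain $1/2$-regret $O(n\sqrt{T}\log T)$ at a cost of $O(n+\log T)$ operations per round.
The guarantee covers adversarial rewards as well as stochastic rewards with bounded noise.
For noisy rewards we prove a lower bound of $\Omega(n\sqrt{T})$ for all $T\geq n^{2}$, which determines the minimax regret up to one logarithmic factor.

The main new ingredient is the law of the perturbation.
We construct a distribution whose expected reward is at least half of the optimum, up to a linear error term that can be estimated from a sample \emph{of the same distribution}.
Exploration is therefore already paid for in the approximation guarantee, and no separate exploration rounds are needed.

%======================================================================
\section{Problem setup and preliminaries}

\subsection{Submodular rewards}

Write $[n]=\{1,\dots,n\}$.
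A function $f\colon 2^{[n]}\to\R$ is \emph{submodular} if
\[
f(A\cup\{i\})-f(A)\geq f(A'\cup\{i\})-f(A')
\quad\text{whenever $A\subseteq A'$ and $i\notin A'$}.
\]
We do not assume that $f$ is monotone.

\begin{example}[Directed cuts]
\label{ex:cut}
Given a directed graph on $[n]$ with nonnegative weights, let $f(S)$ be the weight of the arcs with tail in $S$ and head outside $S$.
This function is submodular and vanishes at $\varnothing$ and at $[n]$.
\end{example}

\begin{example}[Coverage with costs]
A firm opens a set $S$ of outlets.
It earns the value of the customers served by at least one of them, and it keeps the budget of each outlet left closed.
Its total is a nonnegative submodular function of $S$.
\end{example}

In round $t=1,\dots,T$, the environment picks a submodular function $f_{t}\colon 2^{[n]}\to[0,1]$, possibly depending on earlier rounds.
The learner then draws a set $S_{t}$ and observes one number $\hat f_{t}\in[-1,1]$, whose conditional mean given everything so far is $f_{t}(S_{t})$.
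Feedback is \emph{exact} if $\hat f_{t}=f_{t}(S_{t})$, and the problem is \emph{stochastic} if $f_{t}$ does not depend on $t$.
The learner's \emph{$1/2$-regret} is
\begin{equation}
\Reg_{T}=\max_{O\subseteq[n]}\E\sum_{t=1}^{T}\Bigl[\tfrac12 f_{t}(O)-f_{t}(S_{t})\Bigr].
\end{equation}

\subsection{The multilinear extension}

We identify sets with their indicator vectors, and we write $o$ for the indicator of $O$.
For $y\in[0,1]^{n}$, let $S\sim y$ contain each item $i$ independently with probability $y_{i}$.
The \emph{multilinear extension} of $f$ is $F(y)=\E_{S\sim y}f(S)$.
It will serve as our smoothed payoff function.
Inequalities between vectors and the operations $\wedge$ and $\vee$ are coordinatewise, and $\one$ is the all-ones vector.
The properties of $F$ that we need are collected in Appendix~\ref{app:sub}.

%======================================================================
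\section{Regularized no-regret learning}

Each item $i$ is a player who maintains a \emph{pivot} $q_{t,i}\in(0,1)$.
The players run mirror descent with the binary entropy as regularizer.
Given feedback vectors $\hat v_{t}\in\R^{n}$ and a step-size $\gamma>0$, this is the recursion
\begin{equation}
\label{eq:MD}
\tag{MD}
\theta_{1}=0,
\qquad
q_{t,i}=\frac{1}{1+e^{-\theta_{t,i}}},
\qquad
\theta_{t+1}=\theta_{t}+\gamma\hat v_{t}.
\end{equation}

Let $\psi(\theta)=\log(1+e^{\theta})$, so that $q_{t,i}=\psi'(\theta_{t,i})$.
The Bregman divergence between a vertex $o$ and $q_{t}$ is
$D_{t}=\sum_{i}[\psi(\theta_{t,i})-o_{i}\theta_{t,i}]$.
It satisfies $D_{t}\geq0$, $D_{1}=n\log2$, and
\begin{equation}
\label{eq:energy}
D_{t+1}=D_{t}-\gamma\ip{\hat v_{t}}{o-q_{t}}+\sum_{i}R(\theta_{t,i},\gamma\hat v_{t,i}),
\end{equation}
where $R(\theta,z)=\psi(\theta+z)-\psi(\theta)-\psi'(\theta)z$.
Thus \eqref{eq:MD} controls the sum of the linear terms $\ip{\hat v_{t}}{o-q_{t}}$ whenever the remainders are small.

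%======================================================================
\section{First-order vs.\ bandit feedback}

\subsection{First-order feedback}

To use \eqref{eq:energy}, one looks for an inequality
\begin{equation}
\label{eq:linearize}
f(O)\leq 2\cdot(\text{expected reward})+\ip{v}{o-q},
\end{equation}
in which $v$ is an average of gradients of $F$.
If gradients can be queried freely, it does not matter where they are evaluated.
With bandit feedback it does.
The double greedy analysis uses gradients along two paths that start at $0$ and at $\one$, and Example~\ref{ex:cut} shows that such points may earn almost nothing.
Visiting them with probability $\varepsilon$ costs $\varepsilon T$ in reward and inflates the variance of the estimates by $1/\varepsilon$.
Balancing $\varepsilon T$ against $\sqrt{T/\varepsilon}$ produces the exponent $2/3$.

\subsection{Bandit feedback}

We therefore ask that the reward and the field $v$ in \eqref{eq:linearize} come from a single random point.

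\begin{definition}
\label{def:sampler}
A \emph{sampler} at $q\in(0,1)^{n}$ is a random pair $(y,\rho)\in[0,1]^{n}\times\R^{n}$ such that $\E\rho_{i}=1$ for all $i$, and $\rho_{i}=0$ whenever $y_{i}\in\{0,1\}$.
Its \emph{field} and its \emph{second moment} are
\[
v_{i}(F)=\E[\rho_{i}\,\partial_{i}F(y)]
\qquad\text{and}\qquad
M=\max_{i}\E[\rho_{i}^{2}\chi_{i}].
\]
Here $\chi_{i}=1$ if $y_{i}=q_{i}$ and $\rho_{i}\geq0$; otherwise $\chi_{i}=1/(y_{i}(1-y_{i}))$, with $0\cdot\infty=0$.
\end{definition}

Given $(y,\rho)$, the players randomize simultaneously and independently, so that the set played is $S\sim y$.
From the single observation $\hat f$, player $i$ forms
\begin{equation}
\label{eq:estimate}
\hat v_{i}=\rho_{i}\,(\hat f-1)\,\frac{\mathbb{I}\{i\in S\}-y_{i}}{y_{i}(1-y_{i})},
\end{equation}
with $\hat v_{i}=0$ if $\rho_{i}=0$.
This is the simultaneous perturbation estimate of \citet{BLM18} with coin flips in place of spherical perturbations, or equivalently the score estimate of \citet{Wil92}.
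Its mean is $v(F)$.
Subtracting $1$ from the reward is the usual device of working with losses in exponential weights.
It is the reason why Definition~\ref{def:sampler} need not charge for $y_{i}$ being close to $0$ or $1$ when $y_{i}=q_{i}$.

%======================================================================
\section{Regret analysis and results}

Our first result states that \eqref{eq:linearize} can be realized by a sampler, up to an error that is exponentially small in the square root of the second moment.

\begin{theorem}
\label{thm:sampler}
There is an absolute constant $C$ with the following property.
For every $n$, every integer $K>40$ and every $q\in(0,1)^{n}$, there is a sampler at $q$ with second moment at most $CK^{2}$ such that
\begin{equation}
\label{eq:main}
(1-2^{-K})f(O)\leq 2\,\E F(y)+\ip{v(F)}{o-q}
\end{equation}
for all nonnegative submodular $f$ and all $O\subseteq[n]$.
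It can be drawn with $O(n+K)$ arithmetic operations, evaluations of elementary functions, and uniform random numbers.
\end{theorem}

The construction is explicit and is given in Appendix~\ref{app:sampler}; we outline it here.
Let $\mu=2q-\one$.
If $\mu=0$, it suffices to take $y=q$.
Otherwise, we sort the items into groups according to $\mu_{i}$ and we displace only one group at a time, leaving all other items at their pivots.
The items with $|\mu_{i}|$ above a constant form one group, which is handled by a skewed double greedy argument.

The delicate groups are those where all $\mu_{i}$ have the same sign and a small size $\tau$.
Up to logarithmic factors, such a group needs gradients at distant points with total weight $\tau$.
We visit those points with probability of order $\tau^{2}$, which keeps the second moment under control.
In turn, the common sign of the $\mu_{i}$ improves the approximation guarantee within the group, and the improvement pays for these visits.

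\begin{algorithm}[t]
\caption{Mirror descent with bandit feedback for submodular rewards}
\label{alg}
\begin{algorithmic}[1]
\Require horizon $T\geq2$
\State set $K\gets40+\lceil\log_{2}T\rceil$, $\gamma\gets1/(K\sqrt{T})$, $\theta\gets0$
\For{$t=1,\dots,T$}
\State set $q_{i}\gets1/(1+e^{-\theta_{i}})$ for all $i$ \Comment{pivot}
\State draw $(y,\rho)$ from the sampler of Theorem~\ref{thm:sampler} at $q$
\State play $S\sim y$ and observe $\hat f$ \Comment{simultaneous perturbation}
\State compute $\hat v$ from \eqref{eq:estimate} \Comment{one-point estimate}
\State set $\theta\gets\theta+\gamma\hat v$ \Comment{mirror step}
\EndFor
\end{algorithmic}
\end{algorithm}

Running \eqref{eq:MD} with this sampler gives Algorithm~\ref{alg} and our main result.

\begin{theorem}
\label{thm:upper}
For every environment and every $T\geq2$, Algorithm~\ref{alg} satisfies
\[
\Reg_{T}=O(n\sqrt{T}\log T)
\]
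with an absolute implied constant.
Each round takes $O(n+\log T)$ operations.
\end{theorem}

The next result shows how far this bound can be improved.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $n\geq3$, all $T\geq1$ and every learner:
\begin{enumerate}
\item[\emph{a})] some stochastic problem with noisy feedback has $\Reg_{T}\geq c\min\{T,n\sqrt{T}\}$;
\item[\emph{b})] some fixed sequence $f_{1},\dots,f_{T}$ with exact feedback has $\Reg_{T}\geq c\min\{T,n^{2}\}$.
\end{enumerate}
\end{theorem}

By part~\emph{a}), the minimax regret with noisy feedback is $\min\{T,n\sqrt{T}\}$ up to a factor $O(\log T)$, for stochastic and adversarial rewards alike.
Part~\emph{b}) shows that a bound of the form $C(n)\sqrt{T}$ requires $C(n)=\Omega(n)$ even with exact feedback.
We do not claim that $\sqrt{T}$ is the optimal growth rate under exact feedback when $T$ is much larger than $n^{2}$.

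%======================================================================
\section{Concluding remarks}

Unconstrained submodular maximization belongs to the $\sqrt{T}$ regime: the factor $1/2$ can be certified with information gathered from the actions that achieve it.
Our constants are very large, and we have not tried to reduce them, so a practical sampler remains to be found.
It is also open whether the logarithm can be removed, whether the bound holds with high probability, and what the minimax regret is under exact feedback for long horizons.

\appendix

%======================================================================
\section{Submodular functions}
\label{app:sub}

For $B\subseteq[n]$, let $\cF_{B}$ be the class of multilinear extensions of real-valued submodular functions on $2^{B}$.
This class is preserved by adding affine functions and by the reflection $y\mapsto\one-y$.
If $F\in\cF_{[n]}$ and the coordinates outside $B$ are fixed, the resulting function belongs to $\cF_{B}$.

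The \emph{threshold rounding} of $P\in[0,1]^{B}$ is the random vertex $V$ with $V_{i}=\mathbb{I}\{P_{i}\geq\xi\}$, where one uniform $\xi\in[0,1]$ is used for all $i$.
Note that $\E V=P$.
The following facts are standard \citep{Edm70,Lov83,CVZ14}; we include their short proofs.

\begin{lemma}
\label{lem:basic}
Let $F\in\cF_{B}$, $y,z,P\in[0,1]^{B}$ and $o\in\{0,1\}^{B}$.
\begin{enumerate}
\item[\emph{a})] If $y\leq z$, then $\nabla F(y)\geq\nabla F(z)$.
\item[\emph{b})] If $y\leq z$ or $z\leq y$, then $F$ is concave on the segment from $y$ to $z$, and $F(z)\leq F(y)+\ip{\nabla F(y)}{z-y}$.
\item[\emph{c})] $F(y\wedge o)+F(y\vee o)\leq2F(y)+\ip{\nabla F(y)}{o-y}$.
\item[\emph{d})] If $V$ is the threshold rounding of $P$, there is an affine function $g\leq F$ with
$\E[F(V\wedge o)+F(V\vee o)]=g(P)+g(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_{i}F(y)=\E_{S\sim y}[f(S\cup\{i\})-f(S\setminus\{i\})]$, so \emph{a}) follows from submodularity and a monotone coupling.
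By \emph{a}), the derivative of $F$ along the segment in \emph{b}) is nonincreasing, which proves \emph{b}).
Part \emph{c}) is the sum of \emph{b}) for $z=y\wedge o$ and $z=y\vee o$.

For \emph{d}), the possible values of $V\wedge o$ and $V\vee o$ form a chain.
Extend it to a maximal chain of subsets of $B$, and let $g$ be the affine function that agrees with $f$ on this chain.
If we build any set $A$ by adding its items in the order of the chain, each increment of $f$ is at least the corresponding increment of $g$.
Hence $g\leq f$ at all vertices, and $g\leq F$ by averaging.
Finally, $g(V\wedge o)+g(V\vee o)=g(V)+g(o)$ and $\E g(V)=g(P)$.
\end{proof}

%======================================================================
\section{Properties of certificates}
\label{app:cert}

Fix $q\in(0,1)^{n}$ for this appendix and the next.
When working on a subset $B$ of the items, we also write $q$ and $\mu=2q-\one$ for their restrictions to $B$.

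\begin{definition}
A \emph{certificate} on $B$ consists of a finite signed measure $\pi$ on $[0,1]^{B}$ and a sampler on $B$, with field $v$, such that
\begin{equation}
\label{eq:cert}
\int G\,d\pi+\ip{v(G)}{o-q}\geq0
\quad\text{for all nonnegative $G\in\cF_{B}$ and all $o\in\{0,1\}^{B}$}.
\end{equation}
It is \emph{balanced} if $\pi$ has total mass $2$.
In that case, its \emph{anchor} is $P=\int y\,d\pi(y)-q$.
\end{definition}

For instance, Lemma~\ref{lem:basic}\emph{c}) shows that $\pi=2\delta_{q}$ and the constant sampler $(q,\one)$ form a balanced certificate with anchor $q$ and second moment $1$.
We call it the \emph{central} certificate.
The anchor determines what a certificate proves about general submodular functions.

\begin{lemma}
\label{lem:anchor}
Consider a balanced certificate on $B$ with anchor $P\in[0,1]^{B}$, and let $V$ be the threshold rounding of $P$.
For all $F\in\cF_{B}$ and $o\in\{0,1\}^{B}$,
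\[
\E[F(V\wedge o)+F(V\vee o)]\leq\int F\,d\pi+\ip{v(F)}{o-q}.
\]
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{lem:basic}\emph{d}).
Since $g$ is affine, we have $\int g\,d\pi=g(P)+g(q)$.
Since $\E\rho_{i}=1$, we have $\ip{v(g)}{o-q}=g(o)-g(q)$.
Now apply \eqref{eq:cert} to $G=F-g$.
\end{proof}

Our goal is thus a balanced certificate on $[n]$ with anchor close to $\one/2$ and with $\pi=2\law(y)$.
The next lemma extends a certificate from $B$ to $[n]$ while keeping the other items at their pivots.
If the original mass is below $2$, the spare mass can be spent on the points where gradients are needed.
We identify $y\in[0,1]^{B}$ with $(y,q')\in[0,1]^{n}$, where a prime denotes restriction to $[n]\setminus B$, and we write $y^{*}=(\one-y,q')$.

\begin{lemma}
\label{lem:lift}
Let $0<b\leq1$.
Suppose that $(2-b)\delta_{m}$ and a sampler with second moment at most $M$, where $M\geq1$, form a certificate on $B$.
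Suppose also that
\[
P=(2-b)m+\tfrac{b}{2}\one-q\in[0,1]^{B}.
\]
Then, for every $z\in[0,1]^{B}$, there is a balanced certificate on $[n]$ with anchor $(P,q')$.
Its sampler $(y,\rho)$ has second moment at most $2M$, and its measure is
\begin{equation}
\label{eq:lift}
\pi=(2-b)\delta_{m}+\tfrac{b}{4}\bigl[\law(y)+\law(y^{*})+\delta_{z}+\delta_{z^{*}}\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the threshold rounding of $P$, and define the new sampler by a fair coin.
On heads, draw from the given sampler, double its weights, and set $\rho_{j}=0$ for $j\notin B$.
On tails, set $y=(V,q')$, with $\rho_{i}=0$ for $i\in B$ and $\rho_{j}=2$ for $j\notin B$.
The second moment is at most $2M$.
The field is unchanged on $B$, and outside $B$ it equals $v'(G)=\E\nabla'G(V,q')$.

The last term of \eqref{eq:lift} is a nonnegative measure with mass $b$ and barycenter $\one/2$ on $B$.
Hence $\pi$ and the given sampler form a balanced certificate on $B$ with anchor $P$.

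Let $G\in\cF_{[n]}$ be nonnegative, let $H=G(\cdot,q')$, and write $o=(o_{B},o')$.
By Lemma~\ref{lem:basic}\emph{b}),
\begin{align*}
0\leq G(V\wedge o_{B},q'\wedge o')
&\leq H(V\wedge o_{B})+\ip{\nabla'G(V\wedge o_{B},q')}{q'\wedge o'-q'},\\
0\leq G(V\vee o_{B},q'\vee o')
&\leq H(V\vee o_{B})+\ip{\nabla'G(V\vee o_{B},q')}{q'\vee o'-q'}.
\end{align*}
The first displacement is nonpositive and the second is nonnegative.
By Lemma~\ref{lem:basic}\emph{a}), both bounds therefore remain true when the gradients are replaced by $\nabla'G(V,q')$.
Adding them and averaging over $V$ gives
\[
0\leq\E[H(V\wedge o_{B})+H(V\vee o_{B})]+\ip{v'(G)}{o'-q'}.
\]
Applying Lemma~\ref{lem:anchor} to $H$ yields \eqref{eq:cert} on $[n]$.
\end{proof}

%======================================================================
\section{Construction of the sampler}
\label{app:sampler}

We build three kinds of certificates and then mix them.

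\subsection{Items with large bias}

The first certificate adapts the double greedy analysis of \citet{BFNS15}, in its continuous form \citep{ENV18,CFK19}.
That analysis would end at $\one/2+\mu/4$, which corresponds to the anchor $\one/2$.
We need to push the anchor beyond $\one/2$, so that a constant share of the mixture is left for the other items.

\begin{lemma}
\label{lem:large}
Suppose that $|\mu_{i}|>2^{-40}$ for all $i\in B$.
Let $m=\one/2+7\mu/32$ and $b_{0}=2^{-80}/30$.
Then $(2-b_{0})\delta_{m}$ and a sampler with second moment at most $23040$ form a certificate on $B$.
\end{lemma}

\begin{proof}
Let $p=\one/2-\mu/16$, and let $V$ be the threshold rounding of $p$, viewed as a set.
Put $d=9\mu/32$, so that $d=m-p=q-m$.
Note that $1/4\leq m_{i}\leq3/4$.

We shrink a box $[x^{-},x^{+}]$ from $[0,1]^{B}$ to the point $m$ in phases $k=0,\dots,39$.
Item $i$ is \emph{active} in phase $k$ if $2^{-k-1}<|\mu_{i}|\leq2^{-k}$.
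As time $s$ runs from $0$ to $1$ in that phase, an active item has
\[
x_{i}^{-}=sm_{i},
\qquad
x_{i}^{+}=1-s(1-m_{i}).
\]
Items from earlier phases have $x_{i}^{-}=x_{i}^{+}=m_{i}$, and items from later phases have $x_{i}^{-}=0$ and $x_{i}^{+}=1$.
For $A\subseteq B$, let $x(A)$ be the corner that equals $x^{+}$ on $A$ and $x^{-}$ elsewhere.

Fix a nonnegative $G\in\cF_{B}$ and a set $O\subseteq B$, and consider
\[
\Phi=\E\bigl[G(x(V\cap O))+G(x(V\cup O))\bigr].
\]
Each of the events $V=\varnothing$ and $V=B$ has probability at least $7/16$.
So $\Phi\geq\frac{7}{16}(G(0)+G(\one))$ at the start, while $\Phi=2G(m)$ at the end.

\smallskip\noindent\emph{Step 1: the derivative of $\Phi$.}
Fix a time in phase $k$ and an active item $i$.
Put $\varepsilon=2^{-k}/16$, so that $\varepsilon\leq1/16$ and $\varepsilon\leq|\mu_{i}|/8$.
If the threshold $\xi$ is at most $1/2-\varepsilon$, then $V$ contains all items of the current and later phases; call this event \emph{full}.
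If $\xi>1/2+\varepsilon$, then $V$ contains none of them; call this event \emph{empty}.
Each of these events has probability $1/2-\varepsilon$.
Write
\[
a_{i}=\partial_{i}G(x^{-}),
\qquad
c_{i}=\partial_{i}G(x^{+}),
\qquad
u_{i}=\E\,\partial_{i}G(x(V)).
\]
The quantity $\partial_{i}G(x(V))$ lies in $[c_{i},a_{i}]$.
It equals $c_{i}$ on the full event and $a_{i}$ on the empty event, so
\begin{equation}
\label{eq:mid}
\Bigl|u_{i}-\frac{a_{i}+c_{i}}{2}\Bigr|\leq\varepsilon(a_{i}-c_{i})\leq\frac{|\mu_{i}|}{8}(a_{i}-c_{i}).
\end{equation}

Coordinate $i$ of $x(A)$ has velocity $m_{i}-\mathbb{I}\{i\in A\}$.
If $i\in O$, its contribution to the derivative of $\Phi$ is therefore
\[
\dot\Phi_{i}=\E\bigl[(m_{i}-V_{i})\,\partial_{i}G(x(V\cap O))\bigr]+(m_{i}-1)\,\E\,\partial_{i}G(x(V\cup O)).
\]
The second term is at least $(m_{i}-1)u_{i}$.
For the first, let $\beta=a_{i}-\partial_{i}G(x(O))\geq0$.
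The difference $a_{i}-\partial_{i}G(x(V\cap O))$ lies in $[0,\beta]$.
It equals $\beta$ on the full event, where $V_{i}=1$, and it vanishes on the empty event.
So the first term is at least
\[
d_{i}a_{i}+\bigl[(1-m_{i})(\tfrac12-\varepsilon)-2\varepsilon m_{i}\bigr]\beta\geq d_{i}a_{i},
\]
because the bracket is at least $7/64-6/64$.

If $i\notin O$, we have instead
\[
\dot\Phi_{i}=m_{i}\,\E\,\partial_{i}G(x(V\cap O))+\E\bigl[(m_{i}-V_{i})\,\partial_{i}G(x(V\cup O))\bigr].
\]
The first term is at least $m_{i}u_{i}$.
Let $\beta=\partial_{i}G(x(O))-c_{i}\geq0$.
The difference $\partial_{i}G(x(V\cup O))-c_{i}$ lies in $[0,\beta]$, equals $\beta$ on the empty event, and vanishes on the full event.
So the second term is at least
\[
d_{i}c_{i}+\bigl[m_{i}(\tfrac12-\varepsilon)-2\varepsilon(1-m_{i})\bigr]\beta\geq d_{i}c_{i}.
\]

In both cases, using $m_{i}-q_{i}=-d_{i}$, we obtain
\begin{align*}
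\dot\Phi_{i}
&\geq d_{i}\bigl[o_{i}a_{i}+(1-o_{i})c_{i}\bigr]+(m_{i}-o_{i})u_{i}\\
&=-(o_{i}-q_{i})\bigl[u_{i}-d_{i}(a_{i}-c_{i})\bigr]+d_{i}\bigl[q_{i}a_{i}+(1-q_{i})c_{i}-u_{i}\bigr].
\end{align*}
Now $q_{i}a_{i}+(1-q_{i})c_{i}=(a_{i}+c_{i})/2+\mu_{i}(a_{i}-c_{i})/2$.
By \eqref{eq:mid}, the last term above is at least
$\frac{9}{32}\cdot\frac38\,\mu_{i}^{2}(a_{i}-c_{i})\geq3b_{0}(a_{i}-c_{i})$.
Define
\[
v_{i}(G)=\int_{0}^{1}\bigl[u_{i}-d_{i}(a_{i}-c_{i})\bigr]\,ds,
\qquad
\Delta=\sum_{i\in B}\int_{0}^{1}(a_{i}-c_{i})\,ds,
\]
where the integrals for item $i$ run over its own phase.
Integrating the derivative of $\Phi$ gives
\begin{equation}
\label{eq:DG}
2G(m)+\ip{v(G)}{o-q}\geq\tfrac{7}{16}\bigl(G(0)+G(\one)\bigr)+3b_{0}\Delta.
\end{equation}

\smallskip\noindent\emph{Step 2: spare mass.}
Let $\bar a_{i}=\int_{0}^{1}a_{i}\,ds$.
For $z\in[0,1]^{B}$, the point with coordinates $x_{i}^{-}+z_{i}(x_{i}^{+}-x_{i}^{-})$ travels from $z$ to $m$ inside the box.
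Its active coordinates have velocity $m_{i}-z_{i}$ and partial derivatives in $[c_{i},a_{i}]$.
Hence
\[
|G(m)-G(z)-\ip{\bar a}{m-z}|\leq\Delta.
\]
Using this for $z=0$, $z=\one$ and $z=\one-m$, we find
\[
G(m)\leq G(m)+G(\one-m)\leq G(0)+G(\one)+3\Delta.
\]
So the right-hand side of \eqref{eq:DG} is at least $b_{0}G(m)$, which proves \eqref{eq:cert}.

\smallskip\noindent\emph{Step 3: the sampler.}
Choose a phase uniformly and a time $s$ with density $1/(2\sqrt{s})$.
Then let $y$ be $x(V)$, $x^{-}$ or $x^{+}$ with equal probability.
For active $i$, let $\rho_{i}$ be $240\sqrt{s}$ times $1$, $-d_{i}$ or $d_{i}$, respectively, and set all other weights to zero.
Then $\E\rho_{i}=1$ and the field is $v$.
Since $y_{i}(1-y_{i})\geq s/16$ for active $i$, the second moment is at most $240^{2}\cdot16/40=23040$.
\end{proof}

\subsection{Items with small bias of a common sign}

The gain in Step~1 above is quadratic in the bias.
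When all biases have the same sign, a gain that is linear in the bias is available.
The argument is a variant of the measured continuous greedy analysis of \citet{FNS11}, started at the top of the cube.

\begin{lemma}
\label{lem:small}
Let $0<\tau\leq1/2$.
Suppose that $\tau/2<\mu_{i}\leq\tau$ for all $i\in B$, or that $\tau/2<-\mu_{i}\leq\tau$ for all $i\in B$.
Then $(2-\tau/24)\delta_{q}$ and a sampler with second moment at most $128$ form a certificate on $B$.
\end{lemma}

\begin{proof}
By reflection, we may assume that the $\mu_{i}$ are positive.
For $s\in[0,1]$, put
\[
y(s)=\one-s(\one-q),
\qquad
h(s)=G(y(s)),
\qquad
\lambda(s)=1-\frac{s}{2}+\frac{s\tau}{4}.
\]
Since $y_{i}(s)\geq\lambda(s)$, the point $y(s)-\lambda(s)(\one-o)$ lies between $0$ and $y(s)$.
As $G$ is nonnegative there, Lemma~\ref{lem:basic}\emph{b}) gives
\[
0\leq\frac{h(s)}{\lambda(s)}+h'(s)+\ip{\nabla G(y(s))}{o-q}.
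\]
We integrate this against the probability density $w(s)=2/(2-s)^{2}$, which satisfies $w'=w/(1-s/2)$.
With $v(G)=\int_{0}^{1}w(s)\nabla G(y(s))\,ds$, integration by parts yields
\[
0\leq2h(1)-\tfrac12h(0)-\int_{0}^{1}\Bigl(w'-\frac{w}{\lambda}\Bigr)h\,ds+\ip{v(G)}{o-q}.
\]
Because $w\geq1/2$ and $\lambda\leq1$, we have
\[
w'-\frac{w}{\lambda}=\frac{w\,s\tau/4}{\lambda\,(1-s/2)}\geq\frac{s\tau}{8}.
\]
Moreover, $h$ is concave and nonnegative, so $h(s)\geq sh(1)$.
The integral is thus at least $\tau h(1)/24$, and \eqref{eq:cert} follows because $h(1)=G(q)$.

For the sampler, draw $s$ with density $1/(2\sqrt{s})$, and set $y=y(s)$ and $\rho_{i}=2\sqrt{s}\,w(s)$.
Then $\rho_{i}^{2}\leq16s$ and $y_{i}(1-y_{i})\geq s/8$.
\end{proof}

\subsection{Moving the anchor}

The third certificate moves the anchor of a group by a large multiple of its bias.
It spreads the play over all scales along a ray, in the spirit of the multi-scale exploration of \citet{BDKP15}.
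Its only defect is a small negative atom at the far end of the ray.
Below, $\mu_{B}\in\R^{n}$ equals $\mu$ on $B$ and zero elsewhere.

\begin{lemma}
\label{lem:ray}
Let $2^{-K}\leq\tau\leq2^{-40}$ and $1\leq r\leq\tau^{-1/2}$, and suppose that $|\mu_{i}|\leq\tau$ for all $i\in B$.
There is a balanced certificate on $[n]$ with anchor $q-\bar r\mu_{B}$ for some $\bar r\geq r$.
Its sampler $(y,\rho)$ has second moment at most $22$, and its measure has the form
\[
\pi=\alpha_{0}\,\delta_{q-r\mu_{B}}+\alpha_{1}\law(y)-\alpha_{2}\,\delta_{z},
\qquad
z=q-\frac{\mu_{B}}{4\tau},
\]
with $\alpha_{0}\geq0$, $\alpha_{1}\geq1/(2K)$ and $0\leq\alpha_{2}\leq128r^{2}\tau^{2}$.
\end{lemma}

\begin{proof}
Let $\ell=\log(1/(4r\tau))$, so that $\ell\leq K$ and $e^{-2\ell}=16r^{2}\tau^{2}\leq1/2$.
For $s\in[0,\ell]$, put $y(s)=q-re^{s}\mu_{B}$ and $h(s)=G(y(s))$.
Then $y(\ell)=z$, and $y_{i}(s)\in[1/4,3/4]$ for $i\in B$.
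The velocity of this path is $y(s)-q$, so Lemma~\ref{lem:basic}\emph{c}) gives
\[
0\leq2h(s)-h'(s)+\ip{\nabla G(y(s))}{o-q}.
\]
We integrate this against the probability density $w(s)=(K+s)e^{-2s}/Z$ on $[0,\ell]$, where $Z$ is the normalizing constant.
Integration by parts gives
\begin{equation}
\label{eq:parts}
\int_{0}^{\ell}w\,(2h-h')\,ds
=\frac1Z\Bigl[Kh(0)+\int_{0}^{\ell}e^{-2s}h(s)\,ds-(K+\ell)e^{-2\ell}h(\ell)\Bigr].
\end{equation}
Let $\pi$ be the measure defined by the right-hand side.
Then \eqref{eq:cert} holds with $v(G)=\int_{0}^{\ell}w(s)\nabla G(y(s))\,ds$.

For affine $G$, we have $2h(s)-h'(s)=G(y(s))+G(q)$.
So \eqref{eq:parts} shows that $\pi$ has mass $2$ and that the anchor is $q-\bar r\mu_{B}$, with $\bar r=\int_{0}^{\ell}w(s)re^{s}\,ds\geq r$.

Let $Z_{0}=\int_{0}^{\ell}e^{-2s}\,ds\geq1/4$, and note that $KZ_{0}\leq Z\leq2KZ_{0}$.
For the sampler, draw $s$ with density $e^{-2s}/Z_{0}$, and set $y=y(s)$ and $\rho_{i}=(K+s)Z_{0}/Z$ for all $i\in[n]$.
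Since $0\leq\rho_{i}\leq2$ and $\chi_{i}\leq16/3$, the second moment is at most $22$.
Finally, $\alpha_{1}=Z_{0}/Z\geq1/(2K)$ and $\alpha_{2}=(K+\ell)e^{-2\ell}/Z\leq8e^{-2\ell}$.
\end{proof}

\subsection{The mixture}

We now cancel the negative atoms of Lemma~\ref{lem:ray} with the spare mass of Lemma~\ref{lem:small}.

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let $W=\{i:|\mu_{i}|>2^{-40}\}$.
For each $\tau=2^{-k}$ with $k=40,\dots,K-1$, form the two \emph{small groups}
\[
\{i:\tau/2<\mu_{i}\leq\tau\}
\qquad\text{and}\qquad
\{i:\tau/2<-\mu_{i}\leq\tau\}.
\]
Empty groups, including $W$, are omitted.
Items in no group have $|\mu_{i}|\leq2^{-K}$.
We use the following balanced certificates on $[n]$, each with a weight.

\begin{enumerate}
\item[(i)]
For $W$, apply Lemma~\ref{lem:lift} to Lemma~\ref{lem:large} with $z=\one/2$.
The anchor is $q-\kappa\mu_{W}$ with $\kappa=9/16+7b_{0}/32$, which lies in the cube.
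The weight is $1/(2\kappa)\leq8/9$.

\item[(ii)]
For a small group $B$ of scale $\tau$, let $r=\min\{\tau^{-1/2},20K\}$.
Apply Lemma~\ref{lem:lift} to Lemma~\ref{lem:small}, with the point $z$ of Lemma~\ref{lem:ray}.
The anchor is $q-(\tau/48)\mu_{B}$, which lies in the cube.
The weight is $\omega_{B}=6144\,r\tau$.

\item[(iii)]
For the same $B$ and $r$, take the certificate of Lemma~\ref{lem:ray}, with anchor $q-\bar r\mu_{B}$.
The weight is $\tilde\omega_{B}=(1-\omega_{B}\tau/24)/(2\bar r)$, which lies in $(0,1/(2r)]$.

\item[(iv)]
The central certificate receives the weight needed to bring the total to $1$.
\end{enumerate}
The last weight is positive, because the others add up to at most
\[
\frac89+\sum_{k=40}^{K-1}\Bigl(12289\cdot2^{-k/2}+\frac{1}{20K}\Bigr)\leq\frac89+0.041+0.05<1.
\]

Index these certificates by $j$, with weights $w_{j}$, measures $\pi_{j}$, samplers $(y^{j},\rho^{j})$, fields $v^{j}$ and second moments $M_{j}$.
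All $M_{j}$ are bounded by an absolute constant.
Let $\pi=\sum_{j}w_{j}\pi_{j}$, which has mass $2$.

\smallskip\noindent\emph{Step 1: the measure is nonnegative.}
For each small group, (iii) contributes a negative atom at $z$ of mass at most $128r^{2}\tau^{2}/(2r)=64r\tau^{2}$.
By \eqref{eq:lift}, (ii) contributes a positive atom at $z$ of mass $\omega_{B}\tau/96=64r\tau^{2}$.
After this cancellation, all remaining terms are nonnegative.
In particular,
\[
\frac{\pi}{2}=\sum_{j}p_{j}\law(y^{j})+\nu
\]
for a nonnegative measure $\nu$, where
\begin{center}
\begin{tabular}{lcccc}
\toprule
Type of certificate & (i) & (ii) & (iii) & (iv)\\
\midrule
$p_{j}/w_{j}$ & $b_{0}/8$ & $\tau/192$ & $\alpha_{1}/2\geq1/(4K)$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\smallskip\noindent\emph{Step 2: the sampler.}
With probability $p_{j}$, output $(y^{j},(w_{j}/p_{j})\rho^{j})$.
With the remaining probability, draw $y$ from the normalization of $\nu$ and set $\rho=0$.
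Then $y$ has law $\pi/2$, we have $\E\rho_{i}=\sum_{j}w_{j}=1$, and the field is $\sum_{j}w_{j}v^{j}$.
So $\pi$ and this sampler form a balanced certificate.

Its second moment is at most $\sum_{j}M_{j}w_{j}^{2}/p_{j}$.
Types (i) and (iv) contribute $O(1)$.
Type (iii) contributes $O(K)$ in total, since the weights sum to at most $1$.
Each certificate of type (ii) contributes $O(\omega_{B}/\tau)=O(r)=O(K)$, and there are fewer than $2K$ of them.
The second moment is therefore $O(K^{2})$.

The groups and weights can be computed in $O(n+K)$ operations, since $Z$, $Z_{0}$ and $\bar r$ are elementary integrals.
The measure $\nu$ is a mixture of $O(K)$ explicit atoms and reflected laws from \eqref{eq:lift}.
Every component can be sampled in $O(n)$ operations.

\smallskip\noindent\emph{Step 3: the inequality.}
The anchor $P$ of the mixture is the weighted average of the individual anchors.
For $i\in W$, we get $P_{i}=q_{i}-\mu_{i}/2=1/2$.
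For $i$ in a small group $B$, we get
\[
P_{i}=q_{i}-\Bigl(\frac{\omega_{B}\tau}{48}+\tilde\omega_{B}\bar r\Bigr)\mu_{i}=q_{i}-\frac{\mu_{i}}{2}=\frac12.
\]
For all other items, $P_{i}=q_{i}$ is within $2^{-K-1}$ of $1/2$.
The threshold rounding $V$ of $P$ therefore equals $0$ or $\one$ with probability at least $1-2^{-K}$.
On that event, one of $V\wedge o$ and $V\vee o$ equals $o$.
Since $f\geq0$, Lemma~\ref{lem:anchor} gives \eqref{eq:main}.
\end{proof}

%======================================================================
\section{Regret bounds}
\label{app:regret}

\subsection{The upper bound}

We first bound the remainders in \eqref{eq:energy}.

\begin{lemma}
\label{lem:estimate}
Let $q_{i}=\psi'(\theta_{i})$ for all $i$.
Let $\hat v$ be given by \eqref{eq:estimate} for a sampler at $q$ with second moment $M$.
Then $\E\hat v=v(F)$, and $\E R(\theta_{i},\gamma\hat v_{i})\leq4\gamma^{2}M$ for every $i$.
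\end{lemma}

\begin{proof}
We condition on $(y,\rho)$ throughout, and we may assume that $\rho_{i}\neq0$.
By multilinearity,
\[
\E\bigl[(f(S)-1)(\mathbb{I}\{i\in S\}-y_{i})\bigr]=y_{i}(1-y_{i})\,\partial_{i}F(y).
\]
So $\hat v_{i}$ has conditional mean $\rho_{i}\partial_{i}F(y)$, which gives the first claim.

For the second claim, it suffices to bound the conditional mean of the remainder by $4\gamma^{2}\rho_{i}^{2}\chi_{i}$.
The function $\psi''$ is even, at most $1/4$, and decreasing on $[0,\infty)$.
Hence
\begin{equation}
\label{eq:remainder}
R(\theta_{i},z)\leq\frac{z^{2}}{8}\quad\text{for all $z$},
\qquad
R(\theta_{i},z)\leq\frac{q_{i}(1-q_{i})z^{2}}{2}\quad\text{if $z\theta_{i}\geq0$}.
\end{equation}
Since $|\hat f-1|\leq2$, we have $\E\hat v_{i}^{2}\leq4\rho_{i}^{2}/(y_{i}(1-y_{i}))$.
The first bound in \eqref{eq:remainder} then settles the claim, unless $y_{i}=q_{i}$ and $\rho_{i}\geq0$.

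In that remaining case, suppose first that $q_{i}\leq1/2$, so that $\theta_{i}\leq0$.
If $i\notin S$, then $|\hat v_{i}|\leq4\rho_{i}$ and the remainder is at most $2\gamma^{2}\rho_{i}^{2}$.
If $i\in S$, which happens with probability $q_{i}$, then $-2\rho_{i}/q_{i}\leq\hat v_{i}\leq0$.
The second bound in \eqref{eq:remainder} applies and gives at most $2\gamma^{2}\rho_{i}^{2}/q_{i}$.
The conditional mean is thus at most $4\gamma^{2}\rho_{i}^{2}$.

If $q_{i}>1/2$, the same argument applies with the two events exchanged, because $\theta_{i}>0$ and $0\leq\hat v_{i}\leq2\rho_{i}/(1-q_{i})$ when $i\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $O\subseteq[n]$.
Let $v_{t}$ be the field of the sampler at $q_{t}$, applied to the multilinear extension of $f_{t}$.
Conditionally on the earlier rounds and on $f_{t}$, Lemma~\ref{lem:estimate} applies with $M\leq CK^{2}$.
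Taking expectations in \eqref{eq:energy} and summing over $t$ gives
\[
\E\sum_{t=1}^{T}\ip{v_{t}}{o-q_{t}}\leq\frac{n\log2}{\gamma}+4\gamma nCK^{2}T=(\log2+4C)\,nK\sqrt{T}.
\]
Under the same conditioning, \eqref{eq:main} holds in every round, and $\E F(y)$ is the conditional mean of $f_{t}(S_{t})$.
Therefore
\[
\E\sum_{t=1}^{T}\bigl[f_{t}(O)-2f_{t}(S_{t})\bigr]\leq(\log2+4C)\,nK\sqrt{T}+2^{-K}T.
\]
Since $2^{-K}T\leq1$ and $K=O(\log T)$, the regret bound follows.
The running time follows from Theorem~\ref{thm:sampler}.
\end{proof}

\subsection{The lower bounds}

We use the standard coordinatewise testing argument, applied to directed cuts on disjoint triples.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $m=\lfloor n/3\rfloor$ disjoint triples of items.
In each triple, choose one of the six possible arcs uniformly and independently.
Let $\varphi_{j}(S)=1$ if $S$ contains the tail but not the head of the $j$-th arc, and let $\varphi_{j}(S)=0$ otherwise.
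The function $\varphi=m^{-1}\sum_{j}\varphi_{j}$ is nonnegative and submodular, and it equals $1$ on the set of tails.

Suppose that the feedback takes two values, and that the larger one occurs with conditional probability $a+\lambda\varphi(S_{t})$.
Assume that
\begin{equation}
\label{eq:testing}
[a,a+\lambda]\subseteq\bigl[\tfrac{1}{24},\tfrac{23}{24}\bigr]
\qquad\text{and}\qquad
\lambda\sqrt{t-1}\leq\frac{m}{44}.
\end{equation}
We claim that $\E\varphi(S_{t})\leq5/12$, where the expectation includes the choice of the arcs.

To see this, fix $j$ and consider a modified experiment in which the term $\varphi_{j}/m$ is deleted from $\varphi$ when the feedback is generated.
In that experiment, $S_{t}$ is independent of the $j$-th arc.
Any set cuts at most two of the six arcs of a triple, so $\varphi_{j}(S_{t})=1$ with probability at most $1/3$.
The relative entropy between Bernoulli laws with means $p,p'\in[1/24,23/24]$ is at most $(p-p')^{2}/(p'(1-p'))\leq26(p-p')^{2}$.
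By the chain rule and Pinsker's inequality, the joint laws of the arcs and $S_{t}$ in the two experiments are at total variation distance at most
\[
\frac{\lambda\sqrt{13(t-1)}}{m}\leq\frac{\sqrt{13}}{44}<\frac{1}{12}.
\]
Thus $\E\varphi_{j}(S_{t})\leq5/12$ for every $j$, which proves the claim.

For part~\emph{a}), let $\lambda=\min\{1/4,m/(44\sqrt{T})\}$ and $f_{t}=2\lambda\varphi$.
Let $\hat f_{t}\in\{-1,1\}$ have mean $f_{t}(S_{t})$.
Then \eqref{eq:testing} holds with $a=1/2$ for all $t\leq T$.
Averaged over the arcs, the regret against the set of tails is at least
$2\lambda T(1/2-5/12)=\lambda T/6$.
Some choice of arcs attains at least this value.

For part~\emph{b}), let $T_{0}=\min\{T,1+\lfloor m^{2}/484\rfloor\}$, and let $f_{t}=0$ for $t>T_{0}$.
For $t\leq T_{0}$, draw $f_{t}$ independently as follows.
With probability $1/2$, it is $\varphi_{j}$ for a uniform index $j$.
With probability $1/24$, it is the constant $1$.
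Otherwise, it is the constant $0$.
Exact feedback then satisfies \eqref{eq:testing} with $a=1/24$ and $\lambda=1/2$ for all $t\leq T_{0}$.
In each of these rounds, the expected regret against the set of tails is at least
\[
\frac12\Bigl(\frac{1}{24}+\frac12\Bigr)-\Bigl(\frac{1}{24}+\frac{5}{24}\Bigr)=\frac{1}{48}.
\]
The sequence $f_{1},\dots,f_{T}$ is drawn independently of the learner's internal randomness, so one of its realizations has $\Reg_{T}\geq T_{0}/48$.
\end{proof}

%======================================================================
\end{document}
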